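\documentclass[twoside]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Prompt $X(3872)$ production:\\ optimal bounds from the charm-meson pair spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The production cross section of a shallow S-wave bound state, such as the
$X(3872)$, is bounded in terms of the observable spectrum of its constituents.
The bounds hold for arbitrary short-distance dynamics and for extended sources,
and their constants are shown to be the best possible. It is also proved that
no momentum window of the spectrum, however wide, gives a bound on its own.
Consequences for proton and heavy ion colliders are discussed.
\end{abstract}

\section{Introduction}

The large prompt yield of the $X(3872)$ is among the most disputed pieces of
evidence on the structure of exotic hadrons. The dispute goes back to an
inequality of Bignamini {\it et al.}~\cite{bignamini}, which appears as
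Eq.~(11) in the DIS\,2009 heavy flavour summary of Ali, Gladilin and
Tonelli~\cite{summary}. It limits the cross section $\sigma_X$ of a molecule by
that of meson pairs below a momentum cut, and there is still no agreement on
where the cut belongs.

The aim of this paper is to replace that inequality by proved and optimal ones.
The simplest of them reads
\begin{equation}
\sigma_X \;\le\; \Big(1+\frac1P\Big)\, I~,\qquad
I\equiv\int \frac{\gamma^2}{k^2}\, d\sigma~.
\label{main}
\end{equation}
Here, $\gamma$ is the binding momentum, $d\sigma$ is the physical continuum
spectrum, rescattering included, and $k$ is the relative momentum of the pair.
$P$ is the probability that the $X(3872)$ is a neutral meson pair whose
separation exceeds the radius of the source. The material is arranged in two
sections: the bounds and their derivation (section 2), and the consequences for
proton and heavy ion colliders (section 3).

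\section{Bounds from theory}

The following results are established in this section:
\begin{itemize}
\item The exact best constant in $\sigma_X\le C\int d\sigma/W$, for every
positive polynomial $W$ in the energy and every short-distance interaction.
\item The failure of any bound based on a sharp momentum cut.
\item The best constant for sources of unlimited size and finite coherence
length.
\item Extensions to forces with a long-range tail.
\end{itemize}
The earlier work and the assumptions are described first.

\subsection{Theoretical status of prompt $X(3872)$ production}

In~\cite{bignamini,summary}, the overlap of the molecular wave function with
the production amplitude is truncated at $k=35$~MeV and the Schwarz inequality
is applied. The pair cross section from event generators is then at most about
$0.1$~nb, whereas the CDF data imply $\sigma_X\ge 3.1\pm0.7$~nb. Artoisenet and
Braaten~\cite{artoisenet} pointed out that the truncation ignores rescattering,
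and argued for a cut of the order of $m_\pi$. A larger cut was also advocated by
Albaladejo {\it et al.}~\cite{albaladejo}, and contested by Esposito
{\it et al.}~\cite{esposito}. Counting pairs below a cut remains in use, most
recently in the study of Pb--Pb collisions by Armesto
{\it et al.}~\cite{armesto}.

The closest earlier result is due to Braaten, He and Ingles~\cite{braaten}. In
the limit of a zero-range force and a point-like source, they obtained for the
sum of the two neutral channels
\begin{equation}
\frac{d\sigma}{dk}=\frac{\sigma_X}{\pi\gamma}\,\frac{k^2}{k^2+\gamma^2}~,
\label{bhi}
\end{equation}
so that $\sigma_X$ equals the $D^{*0}\bar D^0$ cross section for
$k<7.73\,\gamma$. The related theorem of F\"aldt and Wilkin~\cite{faldt} is
exact at the bound-state pole, but becomes an approximation at physical
momenta. The sum rule of Mr\'owczy\'nski~\cite{mrowczynski} connects the
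bound-state yield to the correlation function, provided that the source does
not depend on the relative momentum. Brambilla {\it et al.}~\cite{brambilla}
calculate $\sigma_X$ in Born--Oppenheimer effective field theory, with a matrix
element taken from $B$ decays. None of these works gives a proved inequality
between the observable yields for a general interaction and a general source of
finite size.

The tools used below are standard. The treatment of short distances follows the
``black box'' formalism of scattering theory~\cite{blackbox}. Schwarz
inequalities between energy-weighted moments are familiar from nuclear sum
rules~\cite{bohigas}, and the factorisation of a positive weight from
dispersive bounds on form factors~\cite{okubo}.

\subsection{Description of the state and of the source}

Energies are measured from the $D^0\bar D^{*0}$ threshold and multiplied by
$2\mu$, where $\mu$ is the reduced mass. A neutral pair then has $E=k^2$, and
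the $X(3872)$ has $E=-\gamma^2$. For other states, $k^2$ stands for $E$. The
$J^{\rm PC}=1^{++}$ sector is written as
\begin{equation}
{\cal H}={\cal H}_{\rm in}\oplus L^2(R,\infty)~.
\end{equation}
The second term contains the reduced radial wave functions of the neutral
S-wave pair at separations $r>R$, where $R$ is the range of the force. The first
term contains everything else: short distances, charged pairs, D waves,
charmonium and tetraquark configurations.

Three assumptions are made about the Hamiltonian $H$:
\begin{itemize}
\item It is self-adjoint and bounded below.
\item $Hg=-g''$ for every smooth $g$ with compact support in $(R,\infty)$.
\item It has a normalised eigenvector $\psi$ with eigenvalue $-\gamma^2$,
whose component $u$ in $L^2(R,\infty)$ is non-zero.
\end{itemize}
The second assumption is relaxed in section 2.6. By the third, the $X(3872)$ is
treated as a stable bound state, as in~\cite{bignamini,artoisenet,braaten}.

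From $\langle\psi|Hg\rangle=-\gamma^2\langle\psi|g\rangle$ one has
$u''=\gamma^2u$. With a suitable phase, $u(r)=Ne^{-\gamma r}$ with $N>0$, and
the probability of a neutral S-wave pair beyond $r\ge R$ is
\begin{equation}
P(r)=\int_r^\infty u^2\,dr'=\frac{N^2}{2\gamma}\,e^{-2\gamma r}~.
\end{equation}
The constant $N^2$ is an on-shell quantity, since the elastic amplitude behaves
as $-N^2/(k^2+\gamma^2)$ at the pole. In the weak-binding limit, $N^2/2\gamma$
is Weinberg's compositeness $1-Z$~\cite{weinberg}.

The source is a family of vectors $s_\alpha\in{\cal H}$. They describe the
system when it decouples from the rest of the event, which is labelled by
$\alpha$. With $\Pi=1-|\psi\rangle\langle\psi|$, the yield and the spectrum are
defined by
\begin{equation}
\sigma_X=\sum_\alpha|\langle\psi|s_\alpha\rangle|^2~,\qquad
\int F(E)\,d\sigma=\sum_\alpha\langle\Pi s_\alpha|F(H)|\Pi s_\alpha\rangle~.
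\label{source}
\end{equation}
Thus $d\sigma$ counts all final states of the sector other than the $X(3872)$.
It is carried by the spectrum $\Sigma$ of $H$ on $\Pi{\cal H}$, which contains
$[0,\infty)$. Both quantities in (\ref{source}) are additive in $\alpha$, so it
suffices to prove each bound for a single vector $s$. For any function $W>0$ on
$\Sigma$ and any $f$ orthogonal to $\psi$, the Schwarz inequality gives
\begin{equation}
|\langle s|f\rangle|^2\le\langle f|W(H)|f\rangle\int\frac{d\sigma}{W(E)}~.
\label{schwarz}
\end{equation}
The idea is to choose an $f$ which is proportional to $\psi$ wherever the source
is present, and which is made orthogonal to $\psi$ in the region where $H$ is
known.

\subsection{Optimal bounds for sources of finite radius}

A source is said to have radius $L>R$ if none of the $s_\alpha$ has a neutral
S-wave component at $r>L$. Its other components are unrestricted. Put
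$P=P(L)$, so that $0<P<1$.

Let $W$ be a real polynomial of degree $n\ge0$ which is strictly positive on
$\Sigma$. As it has no zeros on $[0,\infty)$, one can write
\begin{equation}
W(E)=W_0\prod_{j=1}^n(E+\kappa_j^2)~,\qquad
q(p)\equiv\sqrt{W_0}\,\prod_{j=1}^n(p+\kappa_j)~,\qquad {\rm Re}\,\kappa_j>0~.
\end{equation}
The polynomial $q$ is real and $W(-p^2)=q(p)q(-p)$. The numbers
$q_\pm=q(\pm\gamma)$ satisfy $q_+>0$ and $|q_-|\le q_+$.

The first result is the following. {\it Every source of radius $L$ obeys}
\begin{equation}
\sigma_X\le C_W\int\frac{d\sigma}{W(E)}~,\qquad
C_W=\frac{q(\gamma)^2}{P}-W(-\gamma^2)~.
\label{general}
\end{equation}
{\it For each Hamiltonian of section 2.2, $C_W$ is the smallest constant with
this property.} The best constant therefore depends on the dynamics only through
the position and the residue of the pole.

Both statements follow from one construction. Let $\chi$ be a smooth function
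which rises from 0 to 1 over an interval of length $\epsilon$ inside
$(R,\infty)$. With $\partial=d/dr$, let $g$ be the solution of
\begin{equation}
q(\partial)\,g=\chi u
\end{equation}
which vanishes to the left of that interval. It is obtained from
$\chi u/\sqrt{W_0}$ by successive convolutions with
$\theta(r)e^{-\kappa_jr}$. Hence $g$ is real and smooth, and decays
exponentially together with all its derivatives. Since $H$ is closed, cutting
$g$ off at large $r$ shows that it lies in the domain of every power of $H$, and
that
\begin{equation}
W(H)\,g=q(-\partial)\,q(\partial)\,g=q(-\partial)(\chi u)~.
\label{wg}
\end{equation}
Define $P_1=\int\chi u^2dr$ and $P_2=\int\chi^2u^2dr$. Integrating by parts and
using $q(-\partial)u=q_+u$, one finds
\begin{equation}
\langle\psi|g\rangle=\frac{P_1}{q_+}~,\qquad \langle g|W(H)|g\rangle=P_2~.
\end{equation}
For $f=\Pi g$, the contribution $W(-\gamma^2)\langle\psi|g\rangle^2$ of the
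bound state has to be subtracted, which leaves
\begin{equation}
D\equiv\langle f|W(H)|f\rangle=P_2-\frac{q_-}{q_+}\,P_1^2~.
\label{D}
\end{equation}

In the first step, the rise of $\chi$ is placed on $[L,L+\epsilon]$. Then
$\langle s|g\rangle=0$, and so
$\langle s|f\rangle=-(P_1/q_+)\langle s|\psi\rangle$. Inequality
(\ref{schwarz}) becomes
\[
\sigma_X\le\frac{q_+^2D}{P_1^2}\int\frac{d\sigma}{W}~.
\]
As $\epsilon\to0$, both $P_1$ and $P_2$ tend to $P$, and the prefactor tends to
$q_+^2/P-q_+q_-=C_W$. This proves (\ref{general}).

In the second step, the rise is placed on $[L-\epsilon,L]$, and the source is
taken to be
\begin{equation}
s=q_+\psi-W(H)\,g~.
\label{extremal}
\end{equation}
By (\ref{wg}), the two terms cancel for $r>L$, so this source has radius $L$.
One has $\langle\psi|s\rangle=q_+-q_-P_1$ and $\Pi s=-W(H)f$, whence
$\int d\sigma/W=D$. It follows that
\begin{equation}
\frac{\sigma_X}{\int d\sigma/W}=\frac{(q_+-q_-P_1)^2}{D}
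\;\longrightarrow\;\frac{q_+\,(q_+-q_-P)}{P}=C_W\qquad(\epsilon\to0)~,
\end{equation}
where $q_+-q_-P>0$ because $P<1$. No smaller constant is possible.

\subsection{Applications of the polynomial bound}

Suppose first that there is no other state below threshold, so that
$\Sigma=[0,\infty)$. For $W=E+\kappa^2$ the constant is
$(\gamma+\kappa)^2/P+\gamma^2-\kappa^2$. Since $1/W\le1/E$, the limit
$\kappa\to0$ gives the bound (\ref{main}).

The constant remains optimal in this limit. At fixed $\epsilon$, the source
(\ref{extremal}) is $s_\kappa=(\gamma+\kappa)\psi-(\kappa-\partial)(\chi u)$.
It converges in norm to a source $s_0$ with
$\langle\psi|s_0\rangle=\gamma(1+P_1)$. For $\kappa<\kappa'$, the spectrum of
$s_\kappa$ satisfies $\int d\sigma/(E+\kappa'^2)\le D$. Letting $\kappa\to0$
and then $\kappa'\to0$ shows that $s_0$ has $\int d\sigma/E\le P_2+P_1^2$. Hence
$\sigma_X/I\ge(1+P_1)^2/(P_2+P_1^2)$, which tends to $1+1/P$ as
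$\epsilon\to0$.

A check is provided by the Flatt\'e line shape with a point-like source and a
second pole at $k=-i\beta$, $\beta>\gamma$. In that case
\begin{equation}
\frac{d\sigma}{dk}=\frac{\sigma_X}{\pi\gamma}\,
\frac{(\beta^2-\gamma^2)\,k^2}{(k^2+\gamma^2)(k^2+\beta^2)}~,\qquad
P=\frac{\beta-\gamma}{\beta+\gamma}~.
\end{equation}
Integration gives $I=\sigma_X(\beta-\gamma)/2\beta$, so (\ref{main}) holds with
equality. The spectrum (\ref{bhi}) of Braaten, He and Ingles is the limit
$\beta\to\infty$, where $P=1$. Their relation is thus an extremal case of an
inequality which holds at finite range and finite source size.

Deeply bound states, such as the $\chi_{c1}(1P)$, are accommodated by a
quadratic polynomial. Suppose that $\Sigma$ has no point in $[-a^2,0)$. The
choice $W=(E+\kappa^2)(E+a^2)$, followed by $\kappa\to0$, gives
\begin{equation}
\sigma_X\le\gamma^2(a+\gamma)\Big(\frac{a+\gamma}{P}+a-\gamma\Big)
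\int\frac{d\sigma}{k^2\,(k^2+a^2)}~.
\label{quadratic}
\end{equation}
Deep states and large momenta now enter with a weight of order $1/k^4$.

The weight cannot be replaced by a step function. {\it For every Hamiltonian of
section 2.2, every $L>R$ and every cut $K$, there are sources of radius $L$ for
which $\sigma_X/\sigma(E\le K^2)$ is arbitrarily large.}

To see this, choose $\kappa$ with $\kappa^2>-\inf\Sigma$ and
$2\gamma\kappa\ge K^2$, and take $W=(E+\kappa^2)^n$. Since $|q_-|\le q_+$, one
has $C_W\ge(1/P-1)(\kappa+\gamma)^{2n}$. By optimality, some source has
$\sigma_X\ge\frac12C_W\int d\sigma/W>0$. Every source has
$\sigma(E\le K^2)\le(K^2+\kappa^2)^n\int d\sigma/W$. For this source,
\begin{equation}
\frac{\sigma_X}{\sigma(E\le K^2)}\ge\frac12\Big(\frac1P-1\Big)
\left[\frac{(\kappa+\gamma)^2}{\kappa^2+K^2}\right]^n~,
\end{equation}
and the square bracket exceeds 1. The right-hand side is therefore unbounded in
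$n$.

These sources have large components at high momentum and are not meant to be
realistic. They show that a cut at 35~MeV, at $7.73\,\gamma$ or at $m_\pi$
always expresses an additional hypothesis on the production mechanism, even
after rescattering has been included in the spectrum.

\subsection{Progress for sources of unlimited size}

The constant in (\ref{main}) grows as $e^{2\gamma L}$. Some growth is
unavoidable, since a large coherent source could emit $\psi$ itself. It
disappears when the coherence length is finite. A source is said to have
coherence length $\ell>0$ if each $s_\alpha$ is of one of two types:
\begin{itemize}
\item[(a)] an arbitrary vector with no neutral S-wave component beyond
$R+\ell$;
\item[(b)] a neutral S-wave packet supported in an interval
$[r_1,r_1+\ell]$, with any $r_1\ge R$.
\end{itemize}
Assume that $\Sigma=[0,\infty)$, and define
\begin{equation}
P_R=P(R)~,\quad z=\frac{2P_R}{1+P_R}~,\quad
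\eta=\frac{1-e^{-2\gamma\ell}}{2}~,\quad
v_*=\min\Big(z,\frac{1}{1+e^{-\gamma\ell}}\Big)~.
\end{equation}

The second result is the following. {\it Every source of coherence length
$\ell$, whatever its size, obeys}
\begin{equation}
\sigma_X\le C_\ell\,I~,\qquad
C_\ell=\left[1-\frac{v_*\,e^{2(z-v_*)}}{2P_R\,(1-\eta v_*)}\right]^{-1}~.
\label{extended}
\end{equation}
{\it No smaller constant holds for all Hamiltonians with the given $\gamma$ and
$P_R$.}

For the derivation, set $\gamma=1$ and $y=r-R$, so that $u=u_0e^{-y}$ with
$u_0^2=2P_R$. Consider a packet in $x\le y\le x+\ell$; type (a) is treated as
the case $x=0$. Put
\[
v=z-x~,\qquad u_x=u_0e^{-x}~,\qquad M=u_x(1-\eta v)>0~,
\]
and introduce the continuous functions
\begin{equation}
\varphi(y)=\begin{cases}
z-y~, & 0\le y\le x~,\\
v\,e^{x-y}~, & x\le y\le x+\ell~,\\
v\,e^{-\ell}~, & y\ge x+\ell~,
\end{cases}
\qquad h(y)=\varphi(y)-z\,e^{-y}~.
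\label{trial}
\end{equation}
Since $h(0)=0$, the function $h$ is a state with no component in
${\cal H}_{\rm in}$, and $\langle h|H|h\rangle=\int h'^2dy$. Its constant tail
is understood to be tapered linearly to zero between $y=T$ and $y=2T$. This
changes the integrals below by $O(1/T)$, and $T\to\infty$ is taken at the end.

Direct integration gives $\int\varphi'^2dy=x+\eta v^2$ and
$\int u\varphi'dy=M-u_0$. Using $1/z=1/2+1/u_0^2$, one obtains
\begin{align}
m\equiv\langle\psi|h\rangle&=\int uh'\,dy=M-\frac{z}{u_0}~,\\
\int h'^2dy&=x+\eta v^2+\frac{2zM}{u_0}-2z+\frac{z^2}{2}~.
\end{align}
For $f=\Pi h=h-m\psi$, it follows that
\begin{equation}
\langle f|H|f\rangle=\int h'^2dy+m^2=M^2-v(1-\eta v)
=M\Big(M-\frac{v}{u_x}\Big)~.
\label{fHf}
\end{equation}
The second expression is positive, so $M>v/u_x$.

On the packet, $h=(v/u_x-z/u_0)\,u$, and hence $f=(v/u_x-M)\,u$. For $x=0$, the
function $h$ vanishes on $[0,\ell]$, and the same proportionality between $f$
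and $\psi$ also holds in ${\cal H}_{\rm in}$. For both types of source,
therefore, $\langle s|f\rangle=(v/u_x-M)\langle s|\psi\rangle$. Inequality
(\ref{schwarz}) with the weight $W=E$ yields
\begin{equation}
\frac{\sigma_X}{I}\le\frac{M}{M-v/u_x}
=\left[1-\frac{v\,e^{2(z-v)}}{2P_R\,(1-\eta v)}\right]^{-1}~.
\label{atx}
\end{equation}

It remains to maximise over $v\le z$, where $z\le1$. For $v\le0$ the right-hand
side is at most 1. For $0<v\le1$, the derivative of $ve^{-2v}/(1-\eta v)$ has
the sign of $(1-v)^2-e^{-2\ell}v^2$. The maximum is thus at $v=v_*$, which
proves (\ref{extended}).

Optimality is shown with a one-dimensional ${\cal H}_{\rm in}$, which is omitted
if $P_R=1$. Let $\lambda^2=(1-P_R)/2P_R$. The states of finite energy are the
pairs $(\lambda\,t(0),\,t)$ with $t$ and $t'$ in $L^2(0,\infty)$. The
Hamiltonian is defined by the closed form
\begin{equation}
Q(t_1,t_2)=\int\bar t_1'\,t_2'\,dy-\frac{\bar t_1(0)\,t_2(0)}{z}~.
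\end{equation}
As $1/z=1+\lambda^2$, one has $Q(u,t)=-\int ut\,dy-\lambda^2u_0\,t(0)$. Thus
$\psi=(\lambda u_0,u)$ is a normalised eigenvector with $E=-1$. Every $t$ is a
multiple of $u$ plus a function vanishing at $y=0$. The first equality in
(\ref{fHf}) then shows that $Q\ge0$ on $\Pi{\cal H}$, so the model satisfies all
the assumptions.

Take $x=z-v_*$. Let $\varphi_\epsilon$ be smooth and equal to $\varphi$ outside
$(x,x+\ell)$, with $\varphi_\epsilon'(0)=-1$ and
$\varphi_\epsilon'\to\varphi'$ in $L^2$. Then $s=-\varphi_\epsilon''$ is a
packet of type (b), and integration by parts gives
\[
\langle s|t\rangle=\int\varphi_\epsilon'\,t'\,dy-t(0)=Q(\varphi_\epsilon,t)~.
\]
Choosing $t=u$, one finds $\langle s|\psi\rangle\to-M$. For $t$ orthogonal to
$\psi$, one has
$|\langle s|t\rangle|^2\le
Q(\Pi\varphi_\epsilon,\Pi\varphi_\epsilon)\,Q(t,t)$. The choice
$t=(H+\kappa^2)^{-1}\Pi s$, with $\kappa\to0$, turns this into
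$I\le Q(\Pi\varphi_\epsilon,\Pi\varphi_\epsilon)$. In the model
$\Pi\varphi=\Pi h$, so the last quantity tends to (\ref{fHf}). The bound
(\ref{atx}) is therefore saturated as $\epsilon\to0$.

The limit $\ell\to0$ describes a fully incoherent source. For $P_R\le1/3$ the
constant becomes $1+1/P_R$, while for $P_R\ge1/3$
\begin{equation}
C_0=\left[1-\frac{e^{2z-1}}{4P_R}\right]^{-1}~,\qquad
\frac{4}{4-e}\simeq3.12\;\le\;C_0\;\le\;4~.
\label{incoherent}
\end{equation}
The two limits are the values at $P_R=1$ and $P_R=1/3$. They bracket $C_0$
because the derivative of $2z-\ln P_R$ is $-(1-P_R)^2/[P_R(1+P_R)^2]\le0$.

\subsection{Extension to long-range forces}

In this subsection $H\ge0$ on $\Pi{\cal H}$. Suppose first that the neutral
S-wave feels a bounded, continuous, attractive potential beyond $R$, so that
$Hg=-g''+Vg$ with $V\le0$. {\it The bounds (\ref{main}) and (\ref{extended})
then hold unchanged,} with $P(r)=\int_r^\infty u^2dr'$ the actual probability.

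Set $\gamma=1$ again. The function $u$ is the square-integrable solution of
$u''=(1+V)u$ and can be taken real. It has no zero $r_0>R$. Otherwise its part
beyond $r_0$ would be a state of mean energy $-1$, hence a multiple of $\psi$,
and $u$ would vanish identically. So one may take $u>0$.

The function $e^{-r}(u'+u)$ has derivative $e^{-r}Vu\le0$ and vanishes at
infinity. Therefore $u'+u\ge0$, which implies $P(r)\ge u(r)^2/2$. The new
coordinate
\begin{equation}
y(r)=\frac12\ln\frac{P_R}{P(r)}\quad\mbox{obeys}\quad
0<\frac{dy}{dr}\le1~,\qquad u^2dr=2P_R\,e^{-2y}dy~.
\end{equation}
Write the tapered function (\ref{trial}) as $h=\zeta(y)\,u_0e^{-y}$, and replace
it by $\tilde h=\zeta(y(r))\,u(r)$. Then $\langle\psi|\tilde h\rangle=m$, and
the equation for $u$ gives
\begin{equation}
\langle\tilde h|H|\tilde h\rangle
=\int u^2\Big[\zeta'^2\Big(\frac{dy}{dr}\Big)^2-\zeta^2\Big]dr
\le\int u_0^2e^{-2y}\,(\zeta'^2-\zeta^2)\,dy=\int h'^2dy~.
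\end{equation}
A packet of length $\ell$ in $r$ has length at most $\ell$ in $y$, so $\zeta$ is
constant on it. The derivation of (\ref{atx}) now goes through as before, and
(\ref{extended}) follows. Taking $x=\ell=0$ and replacing $R$ by $L$ gives
(\ref{main}).

A tail of either sign, which may also couple different channels, is covered by a
simpler argument. Assume only that
$\langle g|H|g\rangle\le(1+\delta)\int|g'|^2dr$ for smooth $g$ with compact
support in $(L,\infty)$, and that $u$ decays exponentially. With
$U(r)=\int_r^\infty u\,dr'$, one has $\langle\psi|g\rangle=\int\bar Ug'dr$.
Inequality (\ref{schwarz}) for $f=\Pi g$ reads
\[
|\langle\psi|g\rangle|^2\,\sigma_X\le
\Big[(1+\delta)\int|g'|^2dr+\gamma^2|\langle\psi|g\rangle|^2\Big]
\int\frac{d\sigma}{E}~.
\]
The derivatives $g'$ are dense in $L^2(L,\infty)$. Letting $g'\to U$ gives, for
every source of radius $L$,
\begin{equation}
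\sigma_X\le\Big(1+\frac{1+\delta}{\tilde P}\Big)I~,\qquad
\tilde P=\gamma^2\int_L^\infty|U|^2dr~.
\end{equation}
For a purely exponential $u$, one has $\tilde P=P$. If $V$ is the diagonal
potential in the neutral S-wave, integration by parts and Hardy's inequality
$\int|g|^2(r-L)^{-2}dr\le4\int|g'|^2dr$ allow the choice
$\delta=4\sup_{r>L}(r-L)\,|\int_r^\infty V dr'|$. This is finite even for a tail
of the form $\cos(k_\pi r)/r$, such as the real part of $\pi^0$ exchange.

\section{Consequences for proton and heavy ion colliders}

\subsection{New results for $p\bar p$ and $pp$ colliders}

The bound (\ref{main}) turns the production rate into a test of structure. For
$\sigma_X>I$ it reads
\begin{equation}
(1-Z)\,e^{-2\gamma L}\equiv P\le\frac{I}{\sigma_X-I}~,
\end{equation}
where $1-Z$ stands for $N^2/2\gamma$. No event generator enters, and the only
input on the production mechanism is the radius $L$. A partial-wave analysis is
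not needed, since adding pairs with other quantum numbers only weakens the
inequality. For an inclusive spectrum, the faster-falling weight of
(\ref{quadratic}) is the more convenient one.

As an illustration, take the binding energy of $0.25$~MeV used
in~\cite{summary}, for which $\gamma=22$~MeV. With $L=2$~fm and $Z=0$ one has
$P=0.64$, and the constant in (\ref{main}) is $2.56$. Finite range and finite
source size can thus raise $\sigma_X/I$ by at most 28\% above the value 2
implied by (\ref{bhi}). For such a molecule, the CDF limit of $3.1$~nb requires
$I\ge1.2$~nb.

The original argument of~\cite{bignamini} can now be stated as a proved
conditional result. Suppose that $d\sigma$ consists of a continuum with no
threshold enhancement, $d\sigma/dk\le c\,k^2$. The integral in
(\ref{quadratic}) is then at most $\pi c/2a$. The choice
$a=\gamma\sqrt{(1-P)/(1+P)}$ gives
\begin{equation}
\sigma_X\le\pi c\,\gamma^3\,\frac{1+\sqrt{1-P^2}}{P}~.
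\end{equation}
Equivalently, if $\xi\equiv\sigma_X/(\pi c\gamma^3)\ge1$, then
$P\le2\xi/(1+\xi^2)$.

Artoisenet and Braaten~\cite{artoisenet} found a $k^2$ shape from Pythia, with
$0.030$~nb of $D^{*0}\bar D^0$ pairs below 35~MeV. Multiplying by four, to allow
for the charge-conjugate and charged pairs, one gets
$\pi c\gamma^3=0.28$~nb at $\gamma=22$~MeV. Hence $\xi\ge11$ and $P\le0.18$, and
the limit is stronger for weaker binding. A predominantly molecular $X(3872)$
is therefore excluded if the physical spectrum stays below this generator
curve. The generators omit the resonant rescattering, however, so the premise
has to be tested on data. The two sides of the earlier debate differ on this
measurable point.

The bounds do not by themselves settle the nature of the $X(3872)$. They require
a measurement of the prompt spectrum at $k$ of order $\gamma$. They do not apply
to a virtual state, and they neglect the decay widths. This matters for the
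$X(3872)$, whose binding energy is $0.06\pm0.09$~MeV with the masses quoted
in~\cite{armesto}. The same derivation applies to the $T_{cc}^+$, with
$D^{*+}D^0$ in place of the neutral channel. There the stable-state assumption
is better justified, as the pole lies about $0.36$~MeV below threshold and has a
width of about $0.05$~MeV~\cite{tcc}.

\subsection{New results for heavy ion colliders}

In nuclear collisions the source can be larger than $1/\gamma$, and
(\ref{extended}) is the appropriate bound. Its hypothesis is met by any mixture
of spin-unpolarised wave packets of diameter at most $\ell$, with no
interference between charged and neutral pairs. Indeed, the yields summed over
spins are unchanged if the source is averaged over orientations, and this
average removes the interference between partial waves. The neutral S-wave part
of each packet is then of type (a) or (b), and all other parts are of type (a).
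The position-diagonal sources commonly used in femtoscopy and coalescence
calculations~\cite{mrowczynski} correspond to $\ell\to0$.

For $\gamma=22$~MeV, $Z=0$ and $R=1.6$~fm, one has $P_R=0.70$. A source of
radius 15~fm gives a constant of about 29 in (\ref{main}). With $\ell=2$~fm,
(\ref{extended}) gives $4.1$ instead, whatever the size and shape of the
fireball. In the incoherent limit, (\ref{incoherent}) implies
$\sigma_X\le4I$ for every state with $P_R\ge1/3$. The counting of pairs in a
fixed momentum window can thus be replaced by a weighted count whose constant is
the same in $pp$ and Pb--Pb collisions, and is independent of centrality.

\end{document}
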